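\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\dl}{dl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Derived length of supergroups]{Derived length of solvable\\ algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

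\begin{document}

\begin{abstract}
We give logarithmic bounds, with optimal leading coefficient, for the derived length of solvable algebraic supergroups over a field of characteristic $\ne 2$. If $\G$ has odd dimension $n\ge1$ and $\G_{ev}$ is trigonalizable, then the derived series of $\G$ becomes purely even within $2\lfloor\log_2 n\rfloor+6$ steps. This replaces the bound $2n$ that comes from a theorem of Masuoka and Zubkov, and is within $6$ of the truth for every $n$. For an arbitrary solvable $\G$, the derived lengths of $\G$ and $\G_{ev}$ differ by at most the same number, in which $n$ may also be replaced by $\dim\Lie(\G_{ev})$ when this is non-zero. We determine exactly the largest derived length of a connected solvable linear supergroup of given degree, and show that dropping connectedness adds at most $6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a field whose characteristic is not $2$. Algebraic groups and supergroups over $K$ are affine group (super)schemes of finite type, possibly non-smooth or disconnected. We ask how long the derived series of a solvable algebraic supergroup can be, in terms of (1)~its odd dimension, (2)~its even part, (3)~the degree of a faithful representation.

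\subsection{Basic definitions}
We follow the terminology of \cite{mz}. An algebraic supergroup $\G$ has a largest purely even closed super-subgroup $\G_{ev}$, and is \emph{even-trigonalizable} if all simple $\G_{ev}$-modules have dimension one. Its \emph{odd dimension} is $\dim\Lie(\G)_1$. For solvable $\G$, with derived series $\D^r\G$, put
\[
\dl(\G)=\min\{r\mid \D^r\G=1\},\qquad
\ell(\G)=\min\{r\mid \D^r\G\ \text{is purely even}\}.
\]
Thus $\ell(\G)$ is the least length $t$ of a chain of closed super-subgroups
\begin{equation}\label{eq:chain}
\G_0\lhd\G_1\lhd\dots\lhd\G_t=\G
\end{equation}
with $\G_0$ purely even and all factors abelian. We abbreviate
\[ \lambda(x)=\lfloor\log_2x\rfloor . \]

\subsection{Derived length of solvable supergroups}
In characteristic zero, solvability passes from the even part to the whole. This is due to Kac \cite{kac} for Lie superalgebras, and to Zubkov and Ulyashev \cite{zu} for connected supergroups. Masuoka and Zubkov \cite[Theorem 6.2]{mz} showed over any $K$ that an even-trigonalizable supergroup has a chain \eqref{eq:chain} whose factors are among $\mathsf{G}_a^-$, $\mathsf{G}_m$ and the $\mu_j$, so that it is solvable. Their induction spends up to two steps on each odd dimension. In odd dimension $n$ it gives $\ell(\G)\le 2n$ and $\dl(\G)\le\dl(\G_{ev})+2n$. We know of no better bounds in the literature.

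A chain with those elementary factors has length at least $n$. Our first main result, Theorem \ref{thm:main}, shows that the derived series is exponentially shorter. For even-trigonalizable $\G$ with $n\ge1$ we prove
\begin{equation}\label{eq:intro1}
\ell(\G)\le 2\lambda(n)+6,\qquad \dl(\G)\le\max\{\dl(\G_{ev})+1,\ 2\lambda(n)+6\}.
\end{equation}
The same holds for all connected solvable $\G$ if $\mathrm{char}\,K\ne3$. With no assumption other than solvability we prove
\begin{equation}\label{eq:intro2}
\dl(\G)\le\dl(\G_{ev})+2\lambda(q)+6,
\end{equation}
where $q\ge1$ is any integer that bounds either the odd or the even dimension of $\Lie(\G)$. In particular, the algebraic group $\G_{ev}$ alone bounds $\dl(\G)$. This extends the solvability theorem of \cite{mz} to affine supergroups of infinite odd dimension; see Corollary \ref{cor:affine}.

\subsection{Super-analogue of the Zassenhaus Theorem}
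Zassenhaus bounded the derived length of a solvable linear group in terms of its degree $N$. After work of Huppert and Dixon \cite{dixon}, the best bound was found by Newman \cite{newman}; it is $5\log_9N+O(1)$, about $1.58\log_2N$. Our second main result, Theorem \ref{thm:linear}, says that for connected solvable supergroups of total degree $N\ge3$ the best bound is exactly
\[ \lceil\log_2N\rceil+\lceil\log_2(N-1)\rceil+1 , \]
over every $K$. For arbitrary solvable supergroups it is larger by at most $6$.

\subsection{Sharpness}
In Section \ref{sec:examples} we exhibit smooth connected even-trigonalizable supergroups of odd dimension $2^k-1$ with $\ell(\G)=2k$ and $\dl(\G_{ev})=O(\log k)$. So only the additive constant in \eqref{eq:intro1} can be improved, and the coefficient $2$ in \eqref{eq:intro2} is optimal. One point is left open. For the solvable supergroups not covered by \eqref{eq:intro1}, we obtain estimates of that form with coefficient $2$ in terms of $\dim\Lie(\G)$, but only with coefficient $3$ in terms of $n$; see Problem \ref{problem}.

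The Lie superalgebras of the examples consist of triangular vector fields in odd variables, and we claim no novelty for them. Over the complex numbers, maximal solvable subalgebras of $\mathfrak{gl}(a|b)$, and maximal graded ones of vectorial Lie superalgebras, were described by Shchepochkina \cite{shch1,shch2}. For the bound $2k$ on the derived length of solvable Lie algebras of vector fields in $k$ even variables, see \cite{mp}.

\subsection{Method}
Section \ref{sec:prelim} collects preliminaries. The main work is in Section \ref{sec:simple}, where we treat simple supermodules. We follow the classical division into imprimitive and primitive groups, but a system of imprimitivity may now be a non-reduced finite superscheme. In Sections \ref{sec:linear} and \ref{sec:main} the estimates for composition factors are put together. Two facts let us count only one parity. A simple supermodule that involves both parities has equal even and odd dimensions, and $2^{\dl}$ is subadditive along a filtration up to a factor $4$.

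\section{Preliminaries}\label{sec:prelim}

\subsection{}
Supermodules and Lie superalgebras are finite-dimensional. Subspaces, submodules, ideals and subalgebras are always $\mathbb{Z}_2$-graded, and associative subalgebras contain $1$. By $\dim$ we mean total dimension. A supermodule $M$ is \emph{pure} if $M_0=0$ or $M_1=0$, and \emph{mixed} otherwise.

The elementary properties of the derived series are the same as for algebraic groups; see \cite[Section 6]{mz}. It commutes with extension of $K$. A morphism $\G\to\HH$ maps $\D^r\G$ into $\D^r\HH$, and onto it if it is a quotient morphism. If $\NN$ is normal in $\G$, so is $\D^r\NN$. The $r$-th derived algebra $\D^r\Lie(\G)$ lies in $\Lie(\D^r\G)$.

The hypotheses of our main results persist under field extension, and their conclusions descend. So \emph{we assume $K$ to be algebraically closed in Sections \ref{sec:prelim}--\ref{sec:main}}, except in the statements of the theorems and corollaries.

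\subsection{}\label{subsec:HCP}
We use the equivalence between algebraic supergroups and Harish-Chandra pairs \cite{mas}, in the form of \cite[Theorem 3.2, Lemmas 3.5 and 3.6]{mz}. It sends $\G$ to $(G,V)=(\G_{ev},\Lie(\G)_1)$. Closed super-subgroups correspond to pairs $(H,W)$, where $H\subset G$ is a closed subgroup and $W\subset V$ is an $H$-submodule with $[W,W]\subset\Lie(H)$. Such a super-subgroup is normal exactly when $H$ is normal in $G$, $W$ is $G$-stable, $H$ acts trivially on $V/W$, and $[V,W]\subset\Lie(H)$. The quotient then has the pair $(G/H,V/W)$.

Consequently, closed super-subgroups and quotients of even-trigonalizable supergroups are even-trigonalizable. A subspace of a $\G$-supermodule $M$ is $\G$-stable if it is stable under $G$ and $V$. If $VM=0$, as happens when $M$ is pure, then $\G$ and $G$ have the same image in $\GL(M)$.

\subsection{}
If a solvable supergroup $\NN$ acts on $M$, let $d(\NN,M)$ be the least $r$ such that $\D^r\NN$ acts trivially.

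\begin{lemma}\label{lem:basic}
Let $\NN$ be a solvable closed super-subgroup of $\G$, and let $M\ne0$ be a $\G$-supermodule.
\begin{itemize}
\item[(1)] For every submodule $M'$,
\[ d(\NN,M)\le\max\{d(\NN,M'),\,d(\NN,M/M')\}+1. \]
\item[(2)] There are $\G$-subquotients $P,P',P''$ of $M$, with $P$ simple and $P',P''$ of dimension at most $\frac12\dim M$, such that
\[ d(\NN,M)\le\max\{d(\NN,P),\,d(\NN,P'),\,d(\NN,P'')\}+2. \]
\item[(3)] Suppose that $M$ is simple and $\NN$ is normal. If $M$ has a non-zero trivial quotient as an $\NN$-supermodule, then $\NN$ acts trivially on $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The automorphisms that are trivial on $M'$ and $M/M'$ form an abelian supergroup.

(2) In a composition series take the last term $P'$ of dimension at most $\frac12\dim M$, and the next term $M''$. Put $P=M''/P'$ and $P''=M/M''$, and apply (1) twice.

(3) The $\NN$-invariants in $M^*$ form a non-zero $\G$-submodule.
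\end{proof}

The proof of the next lemma is borrowed from the construction of alphabetic codes by Gilbert and Moore \cite{gm}.

\begin{lemma}\label{lem:kraft}
Let $M$ have a filtration by $\NN$-submodules with successive quotients $P^1,\dots,P^t$. If $\sum_i2^{d(\NN,P^i)}\le2^r$ for an integer $r\ge 0$, then $d(\NN,M)\le r+1$.
\end{lemma}
\begin{proof}
Put $d_i=d(\NN,P^i)$. Place consecutive half-open intervals of lengths $2^{d_i+1}$ in $[0,2^{r+1})$. The $i$-th contains a dyadic interval $X_i$ of length $2^{d_i}$. Here a dyadic interval is one of the form $X=[a2^s,(a+1)2^s)$, with integers $a,s\ge0$. For such $X$ the indices $i$ with $X_i\subset X$ are consecutive, and so define a subquotient $M_X$ of $M$.

We claim that $d(\NN,M_X)\le s$. This is clear if $X$ contains no $X_i$, or equals one of them. Otherwise $s\ge1$, and every $X_i\subset X$ lies in one of the halves of $X$. The claim then follows by induction from Lemma \ref{lem:basic} (1). Now take $X=[0,2^{r+1})$.
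\end{proof}

\subsection{}
Let $\G^0$ be the identity component of $\G$. The quotient $\pi_0(\G)=\G/\G^0$ is the finite constant group $\G(K)/\G^0(K)$. Define
\[ \G^{[i]}=\text{the inverse image in $\G$ of }\D^i\pi_0(\G). \]
These are normal in $\G$, and $\D^s\G^{[i]}\subset\G^{[i+s]}$. A morphism $\G\to\HH$ maps $\G^{[i]}$ into $\HH^{[i]}$. If $\G$ is connected, then $\G^{[i]}=\G$ for all $i$.

We need three known results.
\begin{itemize}
\item[(F1)] A solvable permutation group of degree $t$ has derived length at most $\frac52\log_3t$; see \cite{dixon} or \cite[Theorem 3.9]{mw}.
\item[(F2)] A finite solvable irreducible subgroup of $\mathrm{GL}_N(K)$ has derived length at most $8+5\log_9(N/8)$; see \cite[Theorem C]{newman} or \cite[Theorem 3.9]{mw}.
\item[(F3)] Every algebraic group has a finite subgroup that meets all its connected components; see \cite[Theorem 1.1]{brion}.
\end{itemize}

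\begin{lemma}\label{lem:finite}
\begin{itemize}
\item[(1)] A solvable permutation group of degree $t$ has derived length at most $2\lambda(t)$.
\item[(2)] Let $\G\subset\GL(M)$ be solvable, with $\dim M=N\ge1$. Then $\dl(\pi_0(\G))\le2\lambda(N)+6$. Moreover, $\dl(\pi_0(\G))\le6$ if $N\le4$, or if $N=5$, $\G$ is finite constant and $M$ is simple.
\end{itemize}
\end{lemma}
\begin{proof}
(1) This is clear for $t\le3$. If $h=\lambda(t)\ge2$, the bound in (F1) is less than $1.58(h+1)<2h+1$.

(2) By (F3), $\pi_0(\G)$ is a quotient of a finite solvable group $\Gamma\subset\mathrm{GL}_N(K)$. In degrees $2,3,4,5$, (F2) gives the bounds $4,5,6,6$ for irreducible groups. With Lemma \ref{lem:basic} (1) we get $\dl(\Gamma)\le N+2$ for $N\le4$. This proves the last assertion.

In degree at most $2^h$, $h\ge1$, (F2) gives the bound $2h+2$. By Lemma \ref{lem:basic} (2) and induction, $N\le2^h$ implies $\dl(\Gamma)\le2h+4$. Take $h=\lambda(N)+1$.
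\end{proof}

\section{Simple supermodules of solvable supergroups}\label{sec:simple}

In this section $\G$ is a solvable algebraic supergroup, and ``stable'' means $\G$-stable.

\subsection{}\label{subsec:weights}
We begin with two remarks. First, suppose that $\G$ acts by automorphisms on a finite-dimensional super-commutative superalgebra $R$. Then $\G^0$ fixes the idempotents of $R$. Indeed, $R$ is a product of local superalgebras with residue field $K$, so every idempotent of $R\otimes K[\G^0]$ lies in $R\otimes1$.

Second, let $\fa\subset\End(M)$ be a subspace with $[\fa,\fa]=0$. Then $M$ is the direct sum of the generalized weight spaces for $\fa_0$. These are the images of the primitive idempotents of the super-commutative superalgebra generated by $\fa$. On the space of weight zero, $\fa$ acts nilpotently. Hence
\begin{equation}\label{eq:nozero}
\text{if }\fa M=M,\text{ then $0$ is not a weight of $\fa_0$ on $M$.}
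\end{equation}

The last step in the following proof is familiar from the work of Kac \cite{kac} and Sergeev \cite{sergeev} in characteristic zero.

\begin{lemma}\label{lem:balanced}
A mixed simple $\G$-supermodule $M$ has $\dim M_0=\dim M_1$.
\end{lemma}
\begin{proof}
Let $M$ be a mixed simple supermodule either for a solvable Lie superalgebra $L$, or for $\G$, in which case we put $L=\Lie(\G)$. Then $L_1M\ne0$. Let $\fn=[L_1,L_1]\oplus L_1$, and let $\fa$ be the last non-zero term in the derived series of the image of $\fn$ in $\End(M)$. Since $\fa M$ is a non-zero submodule, it equals $M$. By \eqref{eq:nozero}, $\fn$ acts non-trivially on each $\fn$-composition factor of $M$. As $\fn$ is generated by odd elements, all these factors are mixed.

It therefore suffices to prove the assertion for Lie superalgebras. We use induction on $\dim L$, and may assume $L=\fn$ by the preceding paragraph. Then $L_0\subset[L,L]\ne L$, so $L=L'\oplus Kv$ with $L'$ an ideal and $v$ odd. Let $M'$ be a simple $L'$-submodule of $M$. Since $[v,v]\in L'$, we have $M=M'+vM'$. If $M=M'$, induction applies. Otherwise $v$ induces an odd surjection $M'\to M/M'$. Its kernel is a proper $L'$-submodule, so it is bijective, and the assertion follows.
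\end{proof}

\begin{lemma}\label{lem:selfdual}
Let $U$ be a simple $\G$-supermodule with a non-degenerate invariant bilinear form. Suppose that the image of $\G$ in $\GL(U)$ is not a finite constant group. Then $U$ is the direct sum of an even number of $\G^0$-submodules, permuted transitively by $\G(K)$. Moreover, $\G$ is neither connected nor even-trigonalizable.
\end{lemma}
\begin{proof}
Replace $\G$ by its image, so that $\Lie(\G)\ne0$. Let $\fa$ be the last non-zero term of the derived series of $\Lie(\G)$. Then $\fa U=U$, so $0$ is not a weight. The generalized weight spaces of weights $\mu,\nu$ are orthogonal unless $\mu+\nu=0$. Hence the weights occur in pairs $\pm\mu$, and their number is even because $\mathrm{char}\,K\ne2$.

These spaces are preserved by $\G^0$ and permuted by $\G(K)$, transitively since $U$ is simple. So $\G$ is not connected. A $\G_{ev}$-stable line would be $\fa_0$-stable. It would thus lie in one of the spaces, which would then be preserved by $\G(K)$. So there is no such line.
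\end{proof}

\subsection{}
Here we study infinitesimal systems of imprimitivity. Let $R$ be a finite-dimensional local super-commutative superalgebra, with maximal ideal $\fm$ and residue map $\varepsilon:R\to K$. Suppose that $\G$ acts on $R$ by automorphisms, and that $0$ and $R$ are the only stable ideals.

\begin{lemma}\label{lem:free}
Let $P$ be a supermodule for both $R$ and $\G$, such that $R\otimes P\to P$ is $\G$-equivariant. Then $P$ is free over $R$.
\end{lemma}
\begin{proof}
Choose a surjection $F\to P$ from a free $R$-supermodule that is bijective modulo $\fm$. Let $J\subset\fm$ be the smallest ideal such that $JF$ contains the kernel. Put $T=K[\G]$, and let $J'$ be an ideal of $R\otimes T$. A surjective endomorphism of a Noetherian module is bijective. Hence $P\otimes T$ becomes free modulo $J'$, with the same even and odd ranks as $F$, if and only if $J'\supset J\otimes T$.

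This characterization shows that $J\otimes T$ is preserved by $\G(T)$, and in particular by the universal point. So $J$ is stable, and $J=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose in addition that $R\ne K$, and that $K$ and $R$ are the only stable subalgebras. Then there is a simple $\G$-supermodule $A$ such that $2^{\dim A}\le\dim R$ and
\[ d(\NN,R)\le d(\NN,A)+1 \]
for every closed super-subgroup $\NN$. If $R$ is purely even and $\mathrm{char}\,K\ne3$, then $4^{\dim A}\le\dim R$.
\end{lemma}
\begin{proof}
Replace $\G$ by its image in $\GL(R)$. It is not finite constant, since it does not preserve $\fm$. So $\Lie(\G)$ is a non-zero solvable Lie superalgebra of super-derivations of $R$. Let $A$ be a minimal non-zero stable subspace of it. Then $A$ is an ideal, and $[A,A]=0$ by solvability and minimality. The elements of $R$ killed by $A$ form a proper stable subalgebra, which must be $K$.

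Let $S\subset\End(R)$ be the super-commutative subalgebra generated by $A$.

\medskip
\noindent\textbf{Claim.}\quad \emph{The map $S\to R^*$, $s\mapsto\varepsilon s$, is bijective.}
\medskip

We argue as in the proof of the Jacobson--Bourbaki theorem. The left $R$-submodule $D=RS$ of $\End(R)$ is stable, and $AD\subset D$ by the Leibniz rule. By Lemma \ref{lem:free}, both $D$ and $\End(R)/D$ are free. So $D/\fm D$ embeds in $\End(R)/\fm\End(R)=R^*$, with image $\varepsilon S$. Choose a subspace $W\subset R$ for which restriction $\varepsilon S\to W^*$ is bijective. Restriction
\[ D\longrightarrow\Hom_K(W,R) \]
is a map of free $R$-supermodules that is bijective modulo $\fm$, hence bijective.

Given a homogeneous basis $(w_i)$ of $W$, we thus find $\phi_i\in D$ with $\phi_i(w_l)=\delta_{il}$. For $a\in A$, the element $a\phi_i\in D$ vanishes on $W$, and so is zero. Therefore $\phi_i(R)\subset K$. Also $\mathrm{id}_R=\sum_iw_i\phi_i$, since both sides lie in $D$ and agree on $W$. Hence $W=R$, that is, $\varepsilon S=R^*$. If $s\in S$ is homogeneous and $\varepsilon s=0$, then $\varepsilon Ss=\varepsilon sS=0$, whence $s=0$. The Claim is proved.

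Let $T$ be a super-commutative superalgebra, and let $g\in\G(T)$ act trivially on $A\otimes T$. Then $g$ commutes with $S\otimes T$. By the Claim, $\varepsilon g=\varepsilon s$ for some even $s\in S\otimes T$. It follows that $\varepsilon s'g=\varepsilon s's$ for all $s'\in S$, and so $g=s$. Thus the kernel of the action of $\G$ on $A$ is abelian. This gives the inequality for $d(\NN,R)$.

Finally, let $a_1,\dots,a_j$ be a homogeneous basis of $A$. By the Claim there are homogeneous $x_1,\dots,x_j\in\fm$ with $\varepsilon a_i(x_l)=\delta_{il}$. For multi-indices $\alpha,\beta\in\{0,1\}^j$ with $|\alpha|\le|\beta|$, the Leibniz rule gives
\[ \varepsilon a^\alpha(x^\beta)=\pm\,\alpha!\,\delta_{\alpha\beta}. \]
Hence the $2^j$ monomials $x^\beta$ are linearly independent. If $R$ is purely even and $\mathrm{char}\,K\ne3$, the same argument applies with $\alpha,\beta\in\{0,1,2,3\}^j$.
\end{proof}

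\subsection{}
The next lemma concerns the primitive case. Let $Z=\mathsf{G}_m$ be the group of scalars in $\GL(M)$.

\begin{lemma}\label{lem:primitive}
Let $Z\subset\G\subset\GL(M)$, and suppose that $K$ is the only stable super-commutative subalgebra of $\End(M)$. Then there is a stable subspace $I$, with $K\subset I\subset\Lie(\G)$, such that
\begin{itemize}
\item[(a)] $I/K$ is a direct sum of simple supermodules, each with a non-degenerate invariant super-skew-symmetric form;
\item[(b)] $2^{\dim I/K}\le(\dim M)^2$;
\item[(c)] the kernel $C$ of the action of $\G$ on $I$ is a smooth algebraic group with $C^0=Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the stable subspaces $K\subset I\subset\Lie(\G)$ such that $[I,I]\subset K$ and $I/K$ is, for the form induced by the bracket, an orthogonal sum of non-degenerate simple submodules. One of them is $K$. Choose a maximal one; it satisfies (a).

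The Lie superalgebra $\mathfrak{c}$ of $C$ is the centralizer of $I$ in $\Lie(\G)$, and $\mathfrak{c}\cap I=K$. Suppose $\mathfrak{c}\ne K$, and let $I'/K$ be a simple submodule of $\mathfrak{c}/K$. It is a solvable Lie superalgebra whose derived algebra is stable, so $[I',I']\subset K$. The form on $I'/K$ is non-zero, for otherwise $I'$ would generate a stable super-commutative subalgebra. Its radical is stable, and hence zero. Then $I+I'$ contradicts the maximality of $I$. So $\mathfrak{c}=K=\Lie(Z)$, and (c) follows since $Z\subset C$.

For (b), lift a homogeneous basis of $I/K$ to $x_1,\dots,x_j\in I$, and choose homogeneous $y_i\in I$ with $[y_i,x_l]=\delta_{il}$. The ordered monomials $x^\beta\in\End(M)$, $\beta\in\{0,1\}^j$, are linearly independent. Indeed, given a non-trivial relation, take a monomial $x^\beta$ of largest degree occurring in it, and apply the super-derivations $\mathrm{ad}\,y_i$ with $\beta_i=1$. Only the coefficient of $x^\beta$ survives, up to sign, which is a contradiction.
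\end{proof}

\subsection{}\label{subsec:c}
From now on, $c$ denotes an integer such that
\begin{equation}\label{eq:c}
c=6,\quad\text{or}\quad c=0\ \text{and $\G$ is even-trigonalizable}.
\end{equation}
We work with $\G^{[c]}$ in place of $\G$. This prevents the contributions of small finite groups from accumulating in the induction.

\begin{prop}\label{prop:simple}
If $M$ is a simple $\G$-supermodule, then
\[ d(\G^{[c]},M)\le2\lambda(\dim M)+1. \]
\end{prop}
\begin{proof}
Fix $c$, and use induction on $N=\dim M$, for all $\G$ at once. The case $N=1$ is clear, so let $k=\lambda(N)\ge1$. Replacing $\G$ by the image of $\G\times\mathsf{G}_m$, we may assume $Z\subset\G\subset\GL(M)$. Put $\NN=\G^{[c]}$.

\smallskip
\emph{Case 1: $\End(M)$ has a stable super-commutative subalgebra $R\ne K$.}
Take $R$ minimal, and put $t=\dim R$ and $s=2\lambda(t)$. A non-zero stable ideal $J$ of $R$ satisfies $JM=M$. This forces $J=R$, because $R$ is a product of local superalgebras and acts faithfully. The idempotents of $R$ span a stable subalgebra, by Section \ref{subsec:weights}. So either $R\simeq K^t$, or $R$ is local. Let $\fm$ be a maximal ideal of $R$, and $\HH$ its stabilizer in $\G$. We assert that
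\begin{equation}\label{eq:step}
\dim M/\fm M=N/t,\qquad \D^s\NN\subset\HH^{[c]}.
\end{equation}

Suppose $R\simeq K^t$. Then $\pi_0(\G)$ permutes the $t$ primitive idempotents transitively, which gives the dimension. We have $\HH^0=\G^0$, and $\D^s\pi_0(\G)\subset\pi_0(\HH)$ by Lemma \ref{lem:finite} (1). Hence $\D^s\NN\subset\G^{[c+s]}\subset\HH^{[c]}$.

Suppose that $R$ is local. The dimension is given by Lemma \ref{lem:free}. Since $\HH(K)=\G(K)$, the two supergroups have the same underlying space, and $\HH^{[c]}=\HH\cap\NN$. Take $A$ from Lemma \ref{lem:local}, and put $j=\dim A$. Then $j\le\lambda(t)<N$, so by induction
\begin{equation}\label{eq:2j}
d(\NN,R)\le2\lambda(j)+2\le2j\le s.
\end{equation}
Thus $\D^s\NN\subset\HH\cap\NN$, and \eqref{eq:step} is proved.

Let $M'$ be a simple $\HH$-quotient of $M/\fm M$, and let $r=d(\HH^{[c]},M')$. The normal super-subgroup $\D^{s+r}\NN$ of $\G$ acts trivially on $M'$, and hence on $M$ by Lemma \ref{lem:basic} (3). By induction,
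\[ d(\NN,M)\le s+r\le2\lambda(t)+2\lambda(N/t)+1\le2k+1. \]

\smallskip
\emph{Case 2: there is no such subalgebra.}
Take $I$ and $C$ from Lemma \ref{lem:primitive}. Let $U$ be one of the simple summands of $I/K$, and $\overline{\G}$ the image of $\G$ in $\GL(U)$. By (b), $j=\dim U\le2k+1$. We show that
\begin{equation}\label{eq:U}
d(\NN,U)\le2k-1.
\end{equation}

If $c=0$, then $\overline{\G}$ is a trigonalizable finite group by Lemma \ref{lem:selfdual}, so $j=1$ and \eqref{eq:U} holds. Let $c=6$. If $k\ge3$, then $j<2^k\le N$, and \eqref{eq:U} follows by induction. Let $k\le2$, so that $j\le5$. If $\overline{\G}$ is finite constant, then $\NN$ acts trivially on $U$ by Lemma \ref{lem:finite} (2).

Otherwise, apply Lemma \ref{lem:selfdual} to $\overline{\G}$. It shows that $j$ is even, so $j\le2k\le4$, and that $U$ is a direct sum of $\overline{\G}{}^0$-submodules $U'$ of dimension at most $k$. By Lemma \ref{lem:finite} (2), $\NN$ maps into $\overline{\G}{}^0$. If $\dim U'=1$, then $d(\overline{\G}{}^0,U')\le1$. If $\dim U'=2$, then $k=2$ and $d(\overline{\G}{}^0,U')\le3$. This follows by induction if $U'$ is simple, and from Lemma \ref{lem:basic} (1) if it is not. So \eqref{eq:U} holds in all cases.

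It follows that $d(\NN,I)\le2k$, that is, $\D^{2k}\NN\subset C$. It remains to see that $\D^{2k}\NN$ is abelian.

If $c=0$, then $C$ is a trigonalizable algebraic group. So $\D C$ is unipotent and normal in $\G$, and is trivial by Lemma \ref{lem:basic} (3).

If $c=6$, then $\D^{2k}\NN\subset\G^{[2k+6]}=\G^0$ by Lemma \ref{lem:finite} (2). Hence $\D^{2k}\NN$ lies in $F=C\cap\G^0$, a smooth normal subgroup with $F^0=Z$. The smooth connected solvable group $B=(\G_{ev}^0)_{red}$ contains $F$, and conjugation by $B$ preserves each component of $F$. Thus commutators in $F(K)$ are scalars. They are also unipotent, by the Lie--Kolchin theorem for $B$. Therefore $F(K)$ is abelian, and so is $F$.
\end{proof}

For ordinary connected groups the same induction gives more.

\begin{prop}\label{prop:even}
Suppose $\mathrm{char}\,K\ne3$. If $M$ is a simple module for a connected solvable algebraic group $G$, then $2^{d(G,M)}\le2\dim M$.
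\end{prop}
\begin{proof}
Follow the preceding proof, with $\NN=\G=G$ and $N>1$. In Case 2, each summand $U$ is trivial and one-dimensional by Lemma \ref{lem:selfdual}. Being even, it has no non-degenerate skew-symmetric form. So $I=K$ and $G=C=Z$, which is impossible for $N>1$.

In Case 1, $R$ is local and purely even, and the stabilizer $H$ is connected. By \eqref{eq:2j} and the last assertion of Lemma \ref{lem:local}, $d(G,R)\le2j\le\log_2t$. Lemma \ref{lem:basic} (3) and induction give
\[ d(G,M)\le d(G,R)+d(H,M')\le\log_2t+\log_2(2N/t). \qedhere \]
\end{proof}

\section{Super-analogue of the Zassenhaus Theorem}\label{sec:linear}

Define $f(1)=1$, $f(2)=3$, and $f(N)=\lceil\log_2N\rceil+\lceil\log_2(N-1)\rceil+1$ for $N\ge3$. Equivalently, for $k\ge1$,
\begin{equation}\label{eq:f}
f(2^k+1)=2k+2,\qquad f(N)=2k+3\quad\text{if }\ 2^k+2\le N\le2^{k+1}.
\end{equation}

\begin{theorem}\label{thm:linear}
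Let $\G$ be a solvable closed super-subgroup of $\GL(M)$, where $\dim M=N\ge1$. Then $\dl(\G)\le f(N)+6$. If $\G$ is connected or even-trigonalizable, then
\[ \dl(\G)\le f(N). \]
For every $K$ and $N$, the last bound is attained by a smooth connected even-trigonalizable supergroup.
\end{theorem}
\begin{proof}
Put $\NN=\G^{[c]}$, with $c$ as in \eqref{eq:c}. Since $\D^c\G\subset\NN$, it suffices for the upper bounds to prove $d(\NN,M)\le f(\dim M)$ for all non-zero $\G$-supermodules $M$. First,
\begin{equation}\label{eq:power}
\dim M\le2^h\quad\Longrightarrow\quad d(\NN,M)\le2h+1.
\end{equation}
For simple $M$ this is Proposition \ref{prop:simple}. Otherwise take $P,P',P''$ from Lemma \ref{lem:basic} (2). As $\dim P<2^h$, the proposition gives $d(\NN,P)\le2h-1$. Induction on $h$ gives the same bound for $P'$ and $P''$, and \eqref{eq:power} follows.

By \eqref{eq:f}, only the dimensions $2^k+1$, $k\ge1$, remain. If such an $M$ is simple, then $d(\NN,M)\le2k+1$. If not, it is an extension of two supermodules of dimension at most $2^k$, and $d(\NN,M)\le2k+2$.

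The examples are given in Proposition \ref{prop:linear_example}.
\end{proof}

\section{Derived length of solvable supergroups}\label{sec:main}

Let $\G$ be a solvable algebraic supergroup with Harish-Chandra pair $(G,V)$. Put
\[ \fn=[V,V]\oplus V,\qquad m=\dim[V,V],\qquad n=\dim V. \]
Then $\fn$ is a $\G$-submodule of $\Lie(\G)$, and
\[ m\le\dim\Lie(G),\qquad 2m\le n(n+1). \]
We first reduce our problem to the action on $\fn$.

\begin{lemma}\label{lem:adjoint}
\begin{itemize}
\item[(1)] With $r=d(\G,\fn)$, we have $\ell(\G)\le r+1$ and $\dl(\G)\le\max\{\dl(G),r\}+1$.
\item[(2)] There is a connected closed super-subgroup $\mathbb{S}$, acting trivially on every pure $\G$-supermodule, such that $\dl(\G)\le\dl(G)+d(\mathbb{S},\fn)+1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be the smallest closed normal subgroup of $G$ whose Lie algebra contains $[V,V]$. It exists because $\Lie$ preserves intersections, and it is connected by minimality. By Section \ref{subsec:HCP}, $(S,V)$ defines a normal super-subgroup $\mathbb{S}$ with $\G/\mathbb{S}=G/S$. Hence $\D^{\dl(G)}\G\subset\mathbb{S}$. A pure supermodule is killed by $V$, and so by $[V,V]$. The kernel of $G$ on it therefore contains $S$, and $\mathbb{S}$ acts trivially.

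Let $\mathbb{E}$ be the kernel of the action of $\G$ on $\fn$, with pair $(E,W)$. Then $E$ is normal in $G$ and acts trivially on $\fn$, and $[W,V]=0$. So $E$ is normal in $\mathbb{E}$, and the quotient, which has the pair $(1,W)$, is abelian. Since $\D^r\G\subset\mathbb{E}$, we get $\D^{r+1}\G\subset E$. This is the bound for $\ell(\G)$.

The scheme-theoretic centralizer of $E$ in $G$ is normal, and its Lie algebra $\Lie(G)^E$ contains $[V,V]$. So it contains $S$, and $E\cap S$ is abelian. In the pair $(E\cap S,W)$ of $\mathbb{E}\cap\mathbb{S}$, the action and the bracket are trivial. Hence $\mathbb{E}\cap\mathbb{S}$ is abelian. It contains $\D^i\G$ both for $i=\max\{\dl(G),r\}$ and for $i=\dl(G)+d(\mathbb{S},\fn)$, which proves the other two bounds.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\NN$ be a closed super-subgroup of $\G^{[c]}$, with $c$ as in \eqref{eq:c}. Let $M$ be a $\G$-supermodule with $\dim M_i<2^h$, for some $i\in\mathbb{Z}_2$ and some integer $h\ge0$.
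\begin{itemize}
\item[(1)] The sum of $2^{d(\NN,P)}$ over the composition factors $P$ of $M$ with $P_i\ne0$, counted with multiplicity, is less than $\frac83\cdot4^h$.
\item[(2)] If $e\ge0$ is an integer with $d(\NN,P)\le e$ for every pure $\G$-subquotient $P$ of $M$, then $d(\NN,M)\le h+\max\{h,e\}+3$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Put $a(P)=\lambda(\dim P_i)$. Lemma \ref{lem:balanced} gives $\dim P\le2\dim P_i$, so $2^{d(\NN,P)}\le8\cdot4^{a(P)}$ by Proposition \ref{prop:simple}. We have $\sum2^{a(P)}<2^h$. Replacing two equal exponents $a,a$ by $a+1$ preserves this sum and increases $\sum4^{a(P)}$. The process ends with distinct exponents less than $h$. Hence $\sum4^{a(P)}<4^h/3$.

(2) In a composition series, merge each maximal run of consecutive factors with $P_i=0$ into one pure subquotient. There are at most $\dim M_i+1\le2^h$ runs. For the resulting filtration, the sum in Lemma \ref{lem:kraft} is at most
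\[ \tfrac83\cdot4^h+2^{h+e}\le2^{h+\max\{h,e\}+2}. \qedhere \]
\end{proof}

Recall that even-trigonalizable supergroups are solvable \cite[Corollary 6.3]{mz}.

\begin{theorem}\label{thm:main}
Let $\G$ be a solvable algebraic supergroup over a field $K$ of characteristic $\ne2$. Let $G,m,n$ be as above, with $n\ge1$.
\begin{itemize}
\item[(1)] Suppose that $\G$ is even-trigonalizable, or that $\G$ is connected and $\mathrm{char}\,K\ne3$. Then, with $t=2\lambda(n)+6$,
\begin{equation}\label{eq:main}
\D^t\G\ \text{is purely even},\qquad \dl(\G)\le\max\{\dl(G)+1,\ t\}.
\end{equation}
\item[(2)] In all cases, \eqref{eq:main} holds with $t=\min\{2\lambda(m+n)+10,\ 3\lambda(n)+14\}$.
\item[(3)] In all cases, for every positive integer $q\ge\min\{m,n\}$,
\[ \dl(\G)\le\dl(G)+2\lambda(q)+6. \]
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:adjoint} (1), \eqref{eq:main} follows from $d(\G,\fn)\le t-1$. Put $h=\lambda(n)+1$, so that $n<2^h$.

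(1) Here we can choose $c$ so that $\G^{[c]}=\G$. A purely even composition factor $P$ of $\fn$ is a simple $G$-module, and $d(\G,P)=d(G,P)$. We have $2^{d(G,P)}\le2\dim P$. In the even-trigonalizable case this holds because $\dim P=1$, and in the other case by Proposition \ref{prop:even}. So the purely even factors contribute at most $2m\le n(n+1)<4^h$ to the sum $\sum2^{d(\G,P)}$ over all composition factors. The others contribute less than $\frac83\cdot4^h$, by Lemma \ref{lem:count} (1). The total is less than $2^{2h+2}$, and Lemma \ref{lem:kraft} gives
\[ d(\G,\fn)\le2h+3=2\lambda(n)+5. \]

(2) Let $\NN=\G^{[6]}$, so that $d(\G,\fn)\le d(\NN,\fn)+6$. By \eqref{eq:power}, $d(\NN,\fn)\le2\lambda(m+n)+3$. This gives the first value of $t$.

Next, $\NN_{ev}=G^{[6]}$. A subgroup of $G$ that acts trivially on $V$ acts trivially on $\fn$. Hence \eqref{eq:power}, applied to $G$ and $V$, gives $d(G^{[6]},\fn)\le2h+1$. So Lemma \ref{lem:count} (2) applies with $e=2h+1$, and $d(\NN,\fn)\le3h+4=3\lambda(n)+7$. This gives the second value.

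(3) The connected supergroup $\mathbb{S}$ of Lemma \ref{lem:adjoint} (2) lies in $\G^{[6]}$. Apply Lemma \ref{lem:count} (2) to $\mathbb{S}$ and $\fn$, with $e=0$ and with $\lambda(q)+1$ in place of $h$. We get $d(\mathbb{S},\fn)\le2\lambda(q)+5$, as required.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\G$ be an algebraic supergroup such that $G=\G_{ev}$ is smooth, connected, solvable and non-trivial. Then, whatever the odd dimension,
\[ \dl(\G)\le2\lambda(\dim G)+7. \]
\end{corollary}
\begin{proof}
Over the algebraic closure $G$ is trigonalizable, so $\G$ is solvable. Put $h=\lambda(\dim G)+1$. The unipotent radical of $G$ has nilpotency class at most $\dim G<2^h$, so $\dl(G)\le h+1$. Lemma \ref{lem:count} (2), with $i=0$ and $e=h+1$, gives $d(\G,\fn)\le2h+4$. Now use Lemma \ref{lem:adjoint} (1).
\end{proof}

In the next corollary $K[\G]$ need not be finitely generated.

\begin{corollary}\label{cor:affine}
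Let $\G$ be an affine supergroup such that $G=\G_{ev}$ is a trigonalizable algebraic group, and let $q=\max\{1,\dim\Lie(G)\}$. Then $\G$ is solvable, of derived length at most $\dl(G)+2\lambda(q)+6$.
\end{corollary}
\begin{proof}
The Hopf superalgebra $K[\G]$ is the directed union of its finitely generated Hopf super-subalgebras $K[\G_\alpha]$. The transition morphisms between the $\G_\alpha$ are quotient morphisms. By Section \ref{subsec:HCP}, so are those between their even parts. Hence $K[G]$ is the directed union of the $K[(\G_\alpha)_{ev}]$. As it is finitely generated, $(\G_\alpha)_{ev}=G$ for all large $\alpha$.

These $\G_\alpha$ are even-trigonalizable. By Theorem \ref{thm:main} (3) they satisfy $\D^r\G_\alpha=1$, where $r=\dl(G)+2\lambda(q)+6$. So $\D^r\G$ maps trivially to all of them, and is trivial.
\end{proof}

\section{Examples showing sharpness}\label{sec:examples}

In this section $K$ is again an arbitrary field of characteristic $\ne2$.

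\subsection{}
Let $\Lambda=\wedge(\xi)$ be the exterior algebra on one odd generator, and $\partial=\partial/\partial\xi$. Let $\mathbb{B}$ be its automorphism supergroup. Thus $\mathbb{B}(T)$ consists of the substitutions $\xi\mapsto a\xi+b$, with $a\in T_0^\times$ and $b\in T_1$. We have $\mathbb{B}\simeq\mathsf{G}_m\ltimes\mathsf{G}_a^-$ and $\Lie(\mathbb{B})=K\xi\partial\oplus K\partial$.

Given $\HH\subset\GL(M)$ with Lie superalgebra $\fh$, form the wreath product
\[ \HH^\sharp(T)=\HH(T\otimes\Lambda)\rtimes\mathbb{B}(T). \]
The first factor is a closed super-subgroup of the centralizer of $\xi$ in $\GL(\Lambda\otimes M)$, and this centralizer meets $\mathbb{B}$ trivially. So $\HH^\sharp$ is a closed super-subgroup of $\GL(\Lambda\otimes M)$. Its Lie superalgebra is
\[ \fh^\sharp=(\Lambda\otimes\fh)\rtimes(K\xi\partial\oplus K\partial), \]
whose even and odd parts both have dimension $\dim\fh+1$.

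For purely even $T$, the split surjection $\HH(T\otimes\Lambda)\to\HH(T)$ has kernel $\fh_1\otimes T$. Hence $(\HH^\sharp)_{ev}$ is the semi-direct product of a normal vector group with $\HH_{ev}\times\mathsf{G}_m$. If $\HH_{ev}$ is smooth, connected and trigonalizable, then so is $(\HH^\sharp)_{ev}$. Recall that a supergroup is smooth if its even part is \cite[Appendix]{mz}.

For $x\in\fh$ we have
\[ [\partial,\xi\partial]=\partial,\qquad[\xi\partial,\xi\otimes x]=\xi\otimes x,\qquad[\partial,\xi\otimes x]=1\otimes x. \]
The first two relations put $\partial$ and $\xi\otimes\fh$ in $\D\fh^\sharp$. The third then puts $1\otimes\fh$ in $\D^2\fh^\sharp$. Therefore
\begin{equation}\label{eq:two}
\D^{r+2}\fh^\sharp\supset1\otimes\D^r\fh,\qquad r\ge0.
\end{equation}

Define $\mathbb{T}_1=\mathbb{B}\subset\GL(\Lambda)$ and $\mathbb{T}_{k+1}=\mathbb{T}_k^\sharp$.

\begin{prop}\label{prop:T}
The supergroup $\mathbb{T}_k$ is smooth, connected and even-trigonalizable. Its even and odd dimensions both equal $2^k-1$, and
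\[ \ell(\mathbb{T}_k)=\dl(\mathbb{T}_k)=2k,\qquad \dl((\mathbb{T}_k)_{ev})\le2\lceil\log_2k\rceil+1. \]
\end{prop}
\begin{proof}
The assertions before the display follow by induction from the discussion above. Since $\partial\in\D\Lie(\mathbb{B})$, \eqref{eq:two} shows that $\D^{2k-1}\Lie(\mathbb{T}_k)$ has a non-zero odd element. So $\ell(\mathbb{T}_k)\ge2k$. On the other hand $\dl(\HH^\sharp)\le\dl(\HH)+2$, which gives $\dl(\mathbb{T}_k)\le2k$.

By construction, $G=(\mathbb{T}_k)_{ev}$ acts faithfully by automorphisms on the exterior algebra $\Lambda^{\otimes k}$. It preserves the maximal ideal $\fm$, since this is generated by the odd part. Put $h=\lceil\log_2k\rceil$. The module $\fm/\fm^2$ has $k$ one-dimensional composition factors. Repeated halving and Lemma \ref{lem:basic} (1) give $d(G,\fm/\fm^2)\le h+1$. So $\D^{h+1}G$ acts trivially on the $k$ quotients $\fm^i/\fm^{i+1}$, $1\le i\le k$. Halving again gives $d(G,\fm)\le2h+1$.
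\end{proof}

For $\mathbb{T}_k$ we have $\lambda(n)=\lambda(\dim G)=k-1$ and $\lambda(m+n)\le k$. Hence Theorem \ref{thm:main} (1), the first bound in Theorem \ref{thm:main} (2), and Corollary \ref{cor:smooth} are sharp up to additive constants. Taking $k=\lambda(n+1)$ and multiplying $\mathbb{T}_k$ by copies of $\mathsf{G}_a^-$, we obtain the following for every $n\ge 1$.

\begin{corollary}\label{cor:sharp}
\begin{itemize}
\item[(1)] The largest value of $\ell(\G)$, over the even-trigonalizable supergroups of odd dimension $n$, lies between $2\lambda(n+1)$ and $2\lambda(n)+6$.
\item[(2)] The largest value of $\dl(\G)-\dl(\G_{ev})$, over all solvable algebraic supergroups of odd dimension $n$, is $2\log_2n+O(\log\log n)$ as $n\to\infty$.
\end{itemize}
\end{corollary}

\subsection{}
We now complete the proof of Theorem \ref{thm:linear}.

\begin{prop}\label{prop:linear_example}
For every $N\ge1$ there is a smooth connected even-trigonalizable $\G\subset\GL(M)$ with $\dim M=N$ and $\dl(\G)\ge f(N)$.
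\end{prop}
\begin{proof}
Let $\mathbb{P}_0=\mathsf{G}_m=\GL(K)$ and $\mathbb{P}_{k+1}=\mathbb{P}_k^\sharp$. Then $\mathbb{P}_k$ has degree $2^k$, and by \eqref{eq:two} the identity operator lies in $\D^{2k}\Lie(\mathbb{P}_k)$. This settles $N=1,2$.

Let $k\ge1$. Let $\G$ consist of all block upper triangular matrices with diagonal blocks in $\mathbb{P}_k\times1$, respectively in $1\times\mathbb{P}_k\times1$, where the trivial blocks have size one. This is a smooth connected even-trigonalizable supergroup of degree $2^k+1$, respectively $2^k+2$. Put $\fg=\Lie(\G)$, and let $z$ be the projection onto the large block. Then $z\in\D^r\fg$ for all $r\le2k$.

On each block immediately above the diagonal, $\mathrm{ad}\,z$ acts as $\pm1$. By induction on $r$, these blocks lie in $\D^r\fg$ for all $r\le2k+1$. In the second case their bracket is the corner block, which therefore lies in $\D^{2k+2}\fg$. So $\dl(\G)\ge2k+2$, respectively $\dl(\G)\ge2k+3$. By \eqref{eq:f}, adding trivial direct summands covers the remaining values of $N$.
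\end{proof}

\subsection{}
In the proof of Theorem \ref{thm:main} (1), the essential use of the hypothesis is the estimate $2^{d(G,P)}\le2\dim P$ for purely even composition factors. This estimate fails for finite solvable groups \cite{newman}, and we have not been able to do without it.

\begin{problem}\label{problem}
Is $\ell(\G)\le2\log_2n+O(1)$ for all solvable algebraic supergroups of odd dimension $n$? By Theorem \ref{thm:main} (2) and Proposition \ref{prop:T}, the best coefficient of $\log_2n$ lies between $2$ and $3$.
\end{problem}

\end{document}
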